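\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\wtau}{\widehat{\tau}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Fr}{Fr}

\title{The leading constant in Malle's conjecture for nonsolvable central extensions}
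\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the asymptotic formula conjectured by Loughran and Santens for an infinite family of nonsolvable groups and balanced heights over $\Q$. The groups are central extensions of $S_5\times\F_2^n$, and may contain $\mathrm{SL}_2(\F_5)$. As applications, we count unramified extensions of quadratic fields whose group is a nonsplit double cover of $S_5$, and we exhibit a nonsolvable counting problem in which a transcendental Brauer class makes the leading constant a sum of two Euler products.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Malle's conjecture concerns the number of surjections $\Gamma_\Q\to G$ of bounded height. Loughran and Santens \cite{LS24}, \cite[Conj.~7.1]{LS26} have predicted the leading constant when the height is \emph{balanced}, that is, when the inertia classes of least weight generate $G$. Their constant is a finite sum of Euler products indexed by a Brauer group. Miller and Santens \cite{MS} worked out this prediction for central extensions of one $\F_2$-vector space by another. They found that it forces ramification at different primes to be correlated for the Heisenberg group over $\F_4$.

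Over number fields there is little evidence for these predictions when $G$ is not solvable. The asymptotic formulae that we know of are of two kinds:
\begin{itemize}
\item Bhargava's count of $S_5$-fields and its refinements \cite{Bha10,Bha14};
\item products and extensions built from that count, with unbalanced heights \cite{Wan,MTTW,ALOWW}.
\end{itemize}
We treat balanced heights on nonsplit extensions. Here the quintic field must solve an embedding problem, and every prime dividing its discriminant can obstruct it. We begin with two special cases.

Let $s:S_5\to\F_2$ be the sign, and let $w\in H^2(S_5,\F_2)$ be the nonzero class for which transpositions lift to involutions. By Serre \cite{Ser}, $w$ evaluates to the Witt invariant of the trace form, up to the symbol $(2,\disc)$. Let $G_1$ be the double cover of $S_5\times\F_2$ with class $w+sx$, where $x$ is the second coordinate. Its subgroup $E=\ker(s+x)$ is the double cover $\mathrm{SL}_2(\F_5).2$ of $S_5$ that has a unique involution.

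\begin{theorem}\label{thm:CL}
The number of Galois fields $L/\Q$ with group $G_1$, such that $k=L^E$ is imaginary, $L/k$ is unramified and $|\disc k|\le X$, is asymptotic to
\[
\frac{11}{960}\prod_p\Big(1+\frac2p\Big)\Big(1-\frac1p\Big)^2\,X\log X .
\]
For $k$ real and $L/k$ unramified at the finite places, the same holds with $1/960$ in place of $11/960$.
\end{theorem}

Wood's nonabelian Cohen--Lenstra conjecture \cite{Woo} predicts that the average number of such extensions per quadratic field is infinite. Theorem~\ref{thm:CL} confirms this and gives the exact rate of growth. Bhargava \cite{Bha14} computed the corresponding average for $A_5\le S_5$ and showed that it is infinite for $S_5\le S_5\times C_2$. Alberts--Klys \cite{AK} and Klys \cite{Kly} obtained asymptotics for certain $2$-groups, and K\"onig \cite{Kon} proved existence results for double covers of alternating groups.

Next let $G_2$ be the central extension of $S_5\times\F_2^2$ by $\F_2^2$ with classes
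\[
w+sx_1+x_1x_2,\qquad sx_2+x_1x_2 .
\]
A surjection $\Gamma_\Q\to G_2$ determines a quintic field $K$ and quadratic fields $k_1,k_2$, cut out by $x_1,x_2$.

\begin{theorem}\label{thm:BM}
Consider the surjections $\Gamma_\Q\to G_2$ that are unramified at $2$, and whose inertia group at each odd ramified prime is generated by a noncentral involution. The number with $|\disc K\,\disc k_1\,\disc k_2|\le X$ is asymptotic to $\frac1{32}(23P_0+3P_\beta)\,X(\log X)^2$, where
\[
P_0=\prod_{p>2}\Big(1+\frac3p+\frac1{p^3}\Big)\Big(1-\frac1p\Big)^3,\qquad
P_\beta=\prod_{p>2}\Big(1+\frac3p\Big)\Big(1-\frac1p\Big)^3 .
\]
For any two distinct odd primes, the events that they ramify have positive limiting covariance.
\end{theorem}

\subsubsection*{Interpretation of the leading constant}
The product $P_\beta$ comes from the transcendental Brauer class $x_1x_2$. Thus the failure of almost-everywhere independence of local events studied in \cite[Def.~2.1]{MS} occurs, unconditionally, for a nonsolvable group.

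\subsection{Central extensions of $S_5\times V$}
Fix finite $\F_2$-vector spaces $V,W$ and a central extension
\[
0\to W\to G\to\Gb\to1,\qquad \Gb=S_5\times V.
\]
For $g\in G$, let $\ind(g)$ be $5$ minus the number of cycles of its image in $S_5$.

A \emph{height} is a product $H=\prod_vH_v$ of conjugation invariant functions $H_v:\Hom(\Gamma_{\Q_v},G)\to(0,\infty]$ with the following property. Outside a finite set $S\supseteq\{2,3,5,\infty\}$, we have $H_p(\varphi)=p^{\wt(g)}$, where $g$ generates the image of inertia. Here $\wt(1)=0$, and $\wt(g)\in[1,\infty]$ for $g\ne1$. The value $\infty$ allows us to impose local conditions. Put $C=\{g:\wt(g)=1\}$, and let $b$ be the number of conjugacy classes in $C$.

\begin{definition}
The height $H$ is \emph{admissible} if $b\ge2$ and the following hold.
\begin{enumerate}
\item[(H1)] The set $C$ consists of involutions and generates $G$.
\item[(H2)] We have $\wt\ge\ind$, and exactly one class in $C$ has nontrivial image in $S_5$.
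\item[(H3)] The centralizer of an element of that class surjects onto the centralizer of its image in $S_5$.
\item[(H4)] Each $H_p$ is invariant under twisting by unramified homomorphisms $\Gamma_{\Q_p}\to W$, and $H_\infty$ is invariant under twisting by all homomorphisms $\Gamma_{\mathbb R}\to W$.
\end{enumerate}
\end{definition}

Let $\Br_C\subseteq H^2(G,\F_2)$ be the group of double covers in which the preimage of each class in $C$ consists of two classes of involutions. This is the group $\Br^e_CBG$ of Loughran and Santens. Indeed, \cite[Lem.~3.7]{MS} proves this when $C$ is the set of all involutions, and its proof uses only (H1). For $\beta\in\Br_C$ define the Brauer transforms
\[
\wtau_v(\beta)=\frac1{|G|}\sum_{\varphi:\Gamma_{\Q_v}\to G}\frac{(-1)^{\inv_v\beta(\varphi)}}{H_v(\varphi)},\qquad
\wtau(\beta)=\wtau_\infty(\beta)\prod_p\Big(1-\frac1p\Big)^b\wtau_p(\beta).
\]

\begin{theorem}\label{thm:main}
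For every admissible height $H$,
\[
\#\{\varphi:\Gamma_\Q\twoheadrightarrow G: H(\varphi)\le X\}
=\Bigg(\frac{|G|}{|\Hom(G,\F_2)|\,(b-1)!}\sum_{\beta\in\Br_C}\wtau(\beta)+o(1)\Bigg)X(\log X)^{b-1}.
\]
\end{theorem}

This is the formula of Loughran and Santens. By changing finitely many $H_v$, it also gives the probability of every local event with the invariance in (H4).

The hypotheses do restrict the scope of the theorem. Condition (H2) compares $H$ with the discriminant of the quintic field, and we make no claim about the ordering by Galois discriminant. Condition (H3) excludes the double cover of $S_5$ with class $w$, which we cannot count. It can always be arranged by passing to a group of twice the order: add a coordinate $x$ to $V$ and replace $w$ by $w+sx$.

\subsection{Method}
We expand the local solubility conditions in quadratic characters and use the linked variables of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. The new difficulty is a sum over the divisors of the quintic discriminant, with signs that depend on the field. These divisors go far beyond the known level of distribution of quintic fields.

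We never evaluate this sum by averaging over the field. Condition (H3) attaches each nontrivial factorization of the discriminant to a nonprincipal character of a variable coming from $V$, and this gives cancellation for almost every field separately. When the variables coming from $V$ are too short, we put the divisor sum back together. It is then nonnegative up to an overall sign, and an upper bound sieve suffices.

\subsection{Outline of the paper}
In Section~\ref{sec:derive} we deduce Theorems~\ref{thm:CL} and~\ref{thm:BM} from Theorem~\ref{thm:main}. Section~\ref{sec:brauer} describes the Brauer group through residues, and Section~\ref{sec:quintic} contains the estimates for quintic fields. In Section~\ref{sec:cancel} we remove the oscillating terms, and in Section~\ref{sec:proof} we evaluate the rest.

\subsection{Notation}
We write $\Gamma_k$ for the absolute Galois group of $k$, and $\Fr_p$ for the image of a Frobenius element under the homomorphism at hand. Local invariants and characters of finite groups take values in $\F_2$. The nonprincipal Dirichlet character modulo $4$ is $\chi_4$. The number of prime factors of $n$ is $\omega(n)$. For $\pi:\Gamma_\Q\to S_5$, we write $D=D(\pi)$ for the discriminant of the quintic algebra and $D_p$ for its $p$-part, and we put $D_\infty=1$. The letter $A$ denotes a large constant, depending on $G$ and $H$, which may change from line to line. We fix $0<\gamma\le1$ with $\wt\ge1+\gamma$ outside $C\cup\{1\}$.

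\section{Derivation of Theorems~\ref{thm:CL} and~\ref{thm:BM}}\label{sec:derive}

We use the notation of Section~\ref{sec:brauer}. By Lemma~\ref{lem:constant}, only Brauer classes inflated from $\Gb$ contribute.

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
By \eqref{eq:residues}, the involutions of $G_1$ outside $E$ are the $22$ lifts of the transpositions and of the generator of $V$. They form two conjugacy classes, which generate $G_1$. Let $C$ be their union. The group of residues at a transposition is generated by $s'+x$, so (H3) holds by Lemma~\ref{lem:inject}. The group $\mathcal B$ is generated by $w+sx$, which inflates to zero.

Let $H_p$ be the $p$-part of $|\disc k|$ if inertia meets $E$ trivially, and $\infty$ otherwise. Then $\wtau_p(0)=1+2/p$ for all $p$. At $p=2$, this holds because each class contributes $\frac14+\frac18+\frac18$. Restricting to imaginary or real $k$ gives $\wtau_\infty(0)=22/480$ or $2/480$. Also $|G_1|/|\Hom(G_1,\F_2)|=120$.

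The centre of $G_1$ is $W$. The outer automorphism of $S_5\times\F_2$ does not lift to $G_1$, since it sends a transposition to an element whose lifts have order $4$. Hence $E$ is characteristic and $|\Aut G_1|=120\,|\Hom(\Gb,W)|=480$. Dividing the number of surjections by $480$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Let $e_1,e_2$ be the basis of $V$ and $t$ a transposition. By \eqref{eq:residues}, the noncentral involutions are the lifts of the conjugates of the following four elements.
\[
\begin{array}{c|cccc}
c & t & e_1 & e_2 & te_1e_2\\\hline
\wt & 1&1&1&3\\
\text{residues} & \langle s'+x_1,\,x_2\rangle & \langle s,x_2\rangle & \langle s,x_1\rangle & \langle s'+s+x_2,\,s+x_1\rangle\\
\partial_c(x_1x_2) & 0 & x_2 & x_1 & x_1+x_2
\end{array}
\]
Each group of residues has order $|W|$, so there is one class of $G_2$ above each column. The height is admissible with $b=3$. The group $\mathcal B=\langle w+sx_1,sx_2,x_1x_2\rangle$ inflates to $\{0,\beta\}$ with $\beta=x_1x_2$.

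In the last column $\partial_c\beta$ is not in the group of residues, so this class contributes nothing to $\wtau_p(\beta)$. For odd $p$ we obtain $\wtau_p(0)=1+3p^{-1}+p^{-3}$ and $\wtau_p(\beta)=1+3p^{-1}$. Both transforms are $1$ at $2$. At infinity they are $(3+10\pm10)/480$. Since $|G_2|/|\Hom(G_2,\F_2)|=240$, the asymptotic formula follows.

Now apply Theorem~\ref{thm:main} again, forbidding ramification at one or both of two odd primes $p_1\neq p_2$. The covariance comes out as
\[
\frac{69P_0P_\beta}{(23P_0+3P_\beta)^2}\prod_{i=1}^2\Big(\frac1{\wtau_{p_i}(\beta)}-\frac1{\wtau_{p_i}(0)}\Big)>0.\qedhere
\]
\end{proof}

\begin{remark}
The same phenomenon occurs for a finite height. Give weight $4$ to all other nontrivial elements of $G_2$. Then $\wtau_p(0)-\wtau_p(\beta)=p^{-3}+O(p^{-4})$. After enlarging $H_p$ on ramified homomorphisms at finitely many primes, every $\wtau_p(\beta)$ is positive, and so is the covariance for all large $p_1\ne p_2$.
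\end{remark}

\section{Brauer groups}\label{sec:brauer}

From now on $H$ is admissible. By (H2), one class $\kappa_0\subseteq C$ lies over the transpositions. We call the other $b-1$ classes \emph{abelian}. After an automorphism $(g,v)\mapsto(g,v+s(g)v_0)$ of $\Gb$, the image of $\kappa_0$ contains $c_{\kappa_0}=t=((12),0)$. Each abelian class $\kappa$ maps to an element $c_\kappa\in V$, possibly zero. These elements span $V$ by (H1).

\subsection{Residues}
Let $\beta\in H^2(\Gb,\F_2)$, and let $c\in\Gb$ satisfy $c^2=1$. Write $Z(c)$ for its centralizer. In the double cover defined by $\beta$, let $Q_\beta(c)\in\F_2$ be the square of a lift of $c$. The \emph{residue} $\partial_c\beta:Z(c)\to\F_2$ is the commutator with this lift. It is a character, and it vanishes on $c$.

Since $H^2(S_5,\F_2)=\langle w,s^2\rangle$, the K\"unneth formula writes $\beta$ uniquely as $aw+Q$, where $Q$ is a quadratic form on $\Gb^{\rm ab}=\F_2\oplus V$. Let $B_Q$ be its polarization. Let $s'$ be the sign of the middle factor of $Z(t)=\langle t\rangle\times S_3\times V$. Lifts of disjoint transpositions anticommute in the cover $w$. So for $v\in V$,
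\begin{equation}\label{eq:residues}
\partial_v\beta=B_Q(v,\cdot),\qquad \partial_{tv}\beta=as'+B_Q(tv,\cdot),\qquad Q_\beta(c)=Q(c)+a\,\delta(c),
\end{equation}
where $\delta(c)=1$ if $c$ maps to a double transposition and $\delta(c)=0$ otherwise.

Let $p$ be odd, and suppose that $c$ generates the inertia group of $\psi:\Gamma_{\Q_p}\to\Gb$. Lifting the tame relation gives
\begin{equation}\label{eq:inv}
\inv_p\beta(\psi)=\partial_c\beta(\Fr_p)+\tfrac{p-1}2\,Q_\beta(c).
\end{equation}
At infinity the invariant is $Q_\beta(c)$, where $c$ is complex conjugation.

Let $W^*\subseteq H^2(\Gb,\F_2)$ be the group of pushouts of $G$ along linear forms on $W$. The \emph{group of residues} at $c$ is $\partial_cW^*$, and we put $R_\kappa=\partial_{c_\kappa}W^*$. Equivalently, $R_\kappa$ consists of the characters of $Z(c_\kappa)$ that vanish on the kernel of the commutator map $[\,\cdot\,,c_\kappa]:Z(c_\kappa)\to W$.

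\begin{lemma}\label{lem:lifts}
Let $p\notin S$, and suppose that $c_\kappa$ generates the inertia group of $\psi:\Gamma_{\Q_p}\to\Gb$. The number of lifts of $\psi$ to $G$ with inertia generator in $\kappa$ is $|W|\sum_{\rho\in R_\kappa}(-1)^{\rho(\Fr_p)}$.
\end{lemma}

\begin{proof}
The elements of $\kappa$ above $c_\kappa$ form a coset of the image of the commutator map, so there are $|R_\kappa|$ of them. There are $|W|$ lifts of $\Fr_p$. Such a pair defines a homomorphism exactly when $[\Fr_p,c_\kappa]$ is trivial in $W$.
\end{proof}

\begin{lemma}\label{lem:inject}
Condition {\rm(H3)} holds if and only if restriction $R_{\kappa_0}\to\Hom(V,\F_2)$ is injective.
\end{lemma}

\begin{proof}
Both statements say that $V$ and the kernel of $[\,\cdot\,,t]$ generate $Z(t)$.
\end{proof}

\subsection{Systems of residues}

\begin{definition}
An \emph{index} is a pair $u=(\kappa,\rho)$, where $\kappa$ is a class in $C$ and $\rho\in R_\kappa$. We write $c_u=c_\kappa$ and $\rho_u=\rho$. Two indices $u,u'$, at least one of which belongs to an abelian class, are \emph{linked} if $\rho_u(c_{u'})\ne\rho_{u'}(c_u)$. A \emph{system} $\boldsymbol\rho=(\rho_\kappa)_\kappa$ is a choice of one index for each class, with no two linked.
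\end{definition}

\begin{lemma}\label{lem:systems}
For each system there is $\beta\in H^2(\Gb,\F_2)$ with $\partial_{c_\kappa}\beta=\rho_\kappa$ for all $\kappa$. It is unique up to adding the square of a character of $\Gb$.
\end{lemma}

\begin{proof}
Write $\rho_{\kappa_0}=as'+\ell_{\kappa_0}$, where $\ell_{\kappa_0}$ factors through $V$. Put $\ell_\kappa=\rho_\kappa$ for abelian $\kappa$. These are linear forms on $\Gb^{\rm ab}$ with $\ell_\kappa(c_{\kappa'})=\ell_{\kappa'}(c_\kappa)$ and $\ell_\kappa(c_\kappa)=0$. The $c_\kappa$ span $\Gb^{\rm ab}$, so every linear relation among the $c_\kappa$ also holds among the $\ell_\kappa$. Thus $c_\kappa\mapsto\ell_\kappa$ defines an alternating form. By \eqref{eq:residues}, the required classes are the $aw+Q$ for which $Q$ has this polarization.
\end{proof}

Let $\mathcal B$ be the group of $\beta\in H^2(\Gb,\F_2)$ with $Q_\beta(c_\kappa)=0$ and $\partial_{c_\kappa}\beta\in R_\kappa$ for all $\kappa$. It is the preimage of $\Br_C$ under inflation. The residues of an element of $\mathcal B$ form a system, and distinct elements give distinct systems.

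\begin{lemma}\label{lem:constant}
If $\beta\in\Br_C$ is not inflated from $\Gb$, then $\wtau_\infty(\beta)=0$. Moreover
\[
\frac{|G|}{|\Hom(G,\F_2)|}\sum_{\beta\in\Br_C}\wtau(\beta)=60\sum_{\beta\in\mathcal B}\wtau(\beta).
\]
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the preimage of $W$ in the double cover. It commutes with the lifts of elements of $C$, because the classes in $C$ split. Hence it is central. If $\widetilde W$ is elementary abelian, then dividing by a complement of $\F_2$ in $\widetilde W$ shows that $\beta$ is inflated. Otherwise some $z\in W$ has lifts of order $4$. Multiplying complex conjugation by $z$ then changes $\inv_\infty\beta$ and preserves $H_\infty$, so $\wtau_\infty(\beta)=0$.

By the five-term exact sequence, the kernel of inflation is $W^*$, and it has order $2|V||W|/|\Hom(G,\F_2)|$. The formula follows from $|G|=120|V||W|$.
\end{proof}

\section{Quintic fields}\label{sec:quintic}

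In this section $\pi$ runs over surjections $\Gamma_\Q\to S_5$. For a conjugation invariant set $\Sigma_v\subseteq\Hom(\Gamma_{\Q_v},S_5)$, put $m_v(\Sigma_v)=\frac1{120}\sum_{\Sigma_v}D_v^{-1}$. We use Bhargava's theorem \cite{Bha10}, with the power saving of Shankar--Tsimerman \cite{ST}, in the uniform version of McGown--Thorne--Tucker \cite{MTT}. See also \cite{CK} for conditions given by splitting types.

\begin{theorem}\label{thm:quintic}
There are absolute constants $A_0,\eta_0>0$ with the following property. Let $q$ be squarefree, and suppose that $\Sigma_p$ imposes no condition for $p\nmid q$. The number of $\pi$ with $|D|\le Z$ and $\pi_v\in\Sigma_v$ for all $v$ is
\[
60\,m_\infty(\Sigma_\infty)\prod_p\Big(1-\frac1p\Big)m_p(\Sigma_p)\,Z+O(q^{A_0}Z^{1-\eta_0}).
\]
\end{theorem}

For $p>5$, the unramified homomorphisms have mass $1$. Those whose inertia is generated by a transposition have mass $1/p$, divided equally between the two values of $s'(\Fr_p)$. The rest have mass $O(p^{-2})$.

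Fix $\theta>0$ so small that the error terms remain $O(Z^{1-\eta_0/2})$ when summed over $q\le Z^{4\theta}$ with divisor-bounded weights, and so that $\theta<\eta_0/4$. The $\lfloor\theta\omega(n)\rfloor$ smallest prime factors of $n$ have product at most $n^\theta$. Hence $A^{\omega(n)}\ll\sum_{d\mid n,\,d\le n^\theta}\mu^2(d)A^{\omega(d)/\theta}$. For squarefree $r\le Z^\theta$, Theorem~\ref{thm:quintic} now gives
\begin{equation}\label{eq:moment}
\sum_{|D|\le Z,\ r\mid D}A^{\omega(D)}\ll\frac{O(1)^{\omega(r)}}r\,Z(\log 2Z)^{O(1)} .
\end{equation}

\subsection{Large divisors of the discriminant}
Let $D^\flat$ be the product of the primes $p>5$ with $p^2\mid D$.

\begin{lemma}\label{lem:tails}
There is $0<\eta<1$ such that, for all squarefree $d$ and all $Y,Z\ge1$,
\[
\#\{\pi:|D|\le Z,\ d\mid D\}\ll Zd^{-\eta},\qquad \#\{\pi:|D|\le Z,\ D^\flat>Y\}\ll ZY^{-\eta}.
\]
\end{lemma}

\begin{proof}
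We may assume $d,Y\le Z$. An integer exceeding $Z^{2\theta}$ has either a divisor in $(Z^\theta,Z^{2\theta}]$ or a prime factor exceeding $Z^\theta$. Theorem~\ref{thm:quintic} handles moduli up to $Z^{2\theta}$. It therefore suffices to save a power of $Z$ in two cases: a given prime $p>Z^\theta$ divides $D$, or $p^2\mid D$ for some $p>Z^\theta$.

Quintic rings correspond to orbits on $\Z^{40}$, and $D$ is an invariant polynomial. In \cite[\S2]{Bha10}, the number of irreducible orbits in an invariant set is bounded by an integral of the number of its irreducible points in a box of volume $O(\lambda^{40})$. The integral is over $1\ll\lambda\ll Z^{1/40}$, with measure $d\lambda/\lambda$, and over a Siegel set whose measure decays like a power of each torus coordinate. Points whose coordinate $a_{12}$ vanishes contribute $O(Z^{39/40})$ \cite[Lem.~11]{Bha10}. If a box contains a point with $a_{12}\ne0$, then all its sides are $\gg1$, so it contains $O(\lambda^{40})$ points.

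Thus, for any fixed $\nu>0$, we save a power of $Z$ on the region where some torus coordinate exceeds $Z^\nu$. Elsewhere the box lies in a cube of side $T=Z^{1/40+O(\nu)}$ about the origin. In the first case, this cube has $O(T^{40}Z^{-\theta}+T^{39})$ relevant points, since they are zeros modulo $p$ of a nonzero polynomial. In the second case the ring is maximal at $p$, so the point reduces modulo $p$ into a fixed subscheme of codimension two \cite[\S4]{Bha14}. The same bound then follows from \cite[Thm.~3.3]{Bha14}. We take $\nu$ small in terms of $\theta$.
\end{proof}

\begin{proposition}\label{prop:squarefree}
Let $q,n$ be coprime and squarefree, with $30\mid q$. Impose arbitrary conditions at $v\mid q\infty$. Require also that $(D,n)=1$, and that $p^2\nmid D$ for all $p\nmid q$. Then the formula of Theorem~\ref{thm:quintic} holds with error $O(q^{A_0}2^{\omega(n)}Z^{1-\eta_1})$, for an absolute $\eta_1>0$.
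\end{proposition}

\begin{proof}
Detect the extra conditions by $\sum\mu(d_1)\mu(d_2)$, over $d_1\mid(D,n)$ and $d_2^2\mid D$ with $(d_2,qn)=1$. For $d_1,d_2\le Z^\theta$ use Theorem~\ref{thm:quintic}. Completing the main term costs $O(2^{\omega(n)}Z^{1-\theta/2})$. By Lemma~\ref{lem:tails}, only $O(2^{\omega(n)}Z^{1-\theta\eta})$ fields admit a larger $d_1$ or $d_2$. Each of them admits $Z^{o(1)}$ pairs $(d_1,d_2)$.
\end{proof}

\subsection{An upper bound sieve}
Fix a small $\varepsilon>0$, and for large $X$ put
\[
y=\exp((\log X)^{\varepsilon}),\qquad y_1=\exp((\log X)^{2\varepsilon}),\qquad y_2=\exp((\log X)^{3\varepsilon}).
\]
Constants implied in exponents are independent of $\varepsilon$. The next lemma uses a method that goes back to Erd\H os \cite{Erd}.

\begin{lemma}\label{lem:sieve}
Let $f_p:\Hom(\Gamma_{\Q_p},S_5)\to[0,A]$ be conjugation invariant and equal to $1$ on unramified homomorphisms. Let $1+a_p$ be its mean for the mass $m_p$, normalized to be a probability measure. Suppose that $\sum_{y<p\le z}a_p\ll1$ from above, uniformly for $z\le X$. Then for $y_1\le Z\le X^2$ and squarefree $r\le y$,
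\[
\sum_{|D|\le Z,\ r\mid D}\ \prod_pf_p(\pi_p)\ll\frac{O(1)^{\omega(r)}}r\,Z(\log X)^{O(\varepsilon)}.
\]
\end{lemma}

\begin{proof}
Put $j=\varepsilon\log\log X$ and $z=Z^{1/j}$. At most $j$ primes above $z$ divide $D$, and they contribute at most $A^j=(\log X)^{O(\varepsilon)}$. The primes dividing $r$ contribute at most $A^{\omega(r)}$. Let $P$ be the product of the remaining primes up to $z$. For each fixed $M$, Rankin's trick with exponent $M/\log z$ gives
\begin{equation}\label{eq:rankin}
\sum_{d\mid P,\ d>Z^\theta}\frac{A^{\omega(d)}}d\ll_M e^{-M\theta j}(\log X)^{A}.
\end{equation}
As $M$ is arbitrary, this is smaller than any fixed negative power of $\log X$.

Expand $\prod_{p\mid P}f_p=\sum_{d\mid P}\prod_{p\mid d}(f_p-1)$ and keep only $d\le Z^\theta$. This changes the value only if $(D,P)$ has a divisor in $(Z^\theta,Z^{2\theta}]$, and then by at most $O(1)^{\omega(D)}$. By Theorem~\ref{thm:quintic}, \eqref{eq:rankin}, \eqref{eq:moment} and Cauchy--Schwarz, the total change is $\ll O(1)^{\omega(r)}Z/r$. We evaluate the truncated sum by Theorem~\ref{thm:quintic} and complete it by \eqref{eq:rankin}. Since $a_p\ll1/p$, the resulting product satisfies $\prod_{p\mid P}(1+a_p)\ll(\log y)^{O(1)}$.
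\end{proof}

\section{Cancellation in the character sum}\label{sec:cancel}

Let $N'(X)$ be the number of $\varphi:\Gamma_\Q\to G$ with $H(\varphi)\le X$ whose projection $\psi=(\pi,\chi)$ to $S_5\times V$ is surjective. We call a quantity \emph{negligible} if it is $\ll X(\log X)^{b-2+O(\varepsilon)}$.

\subsection{The expansion}
By the Hasse principle for $\Br\Q$, a homomorphism $\psi$ lifts to $G$ if it does so at every place. Moreover $\Hom(\Gamma_\Q,W)=\bigoplus_p\Hom(\Z_p^\times,W)$. So when $\psi_\infty$ lifts, the global lifts correspond bijectively to families of local lifts at the primes, almost all unramified, each taken up to unramified twist. By (H4) the height depends only on this family. We expand the number of families using Lemma~\ref{lem:lifts}.

A \emph{term} consists of a homomorphism $\psi=(\pi,\chi)$ with $\pi$ surjective, together with the following data. Each prime $p\notin S$ is given one of three labels, almost always the first:
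\begin{enumerate}
\item \emph{trivial}, which is allowed if $\psi$ is unramified at $p$;
\item an index $(\kappa,\rho_p)$, which is allowed if the inertia generator of $\psi_p$ is conjugate to $c_\kappa$;
\item \emph{exceptional}, with a finite number $h_p=p^{\wt(g)}$, where $g\notin C\cup\{1\}$ lies over an inertia generator.
\end{enumerate}
For $v\in S$ we choose a finite value $h_v$ of $H_v$. The places in $S$ and the exceptional primes are called \emph{special}. At a special place, let $\mu_v$ be $|W|^{-1}$ times the number of lifts of $\psi_v$ of height $h_v$. The \emph{value} and the \emph{height} of the term are
\[
\prod_{v\text{ special}}\mu_v\prod_{p\text{ indexed}}(-1)^{\rho_p(\Fr_p)}
\qquad\text{and}\qquad
\prod_{v\text{ special}}h_v\prod_{p\text{ indexed}}p .
\]
Here $\psi_p$ is conjugated so that its inertia generator is $c_\kappa$. Then $N'(X)$ is the sum of the values of the terms of height at most $X$ with $\psi$ surjective. All terms below have height at most $X$.

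An indexed prime is a \emph{$t$-prime} or an \emph{abelian prime} according to its class. An abelian prime is \emph{free} if it exceeds $y$. Let $U$ be the set of indices carried by free primes, and let $n_u>y$ be the product of the free primes with index $u$. Write
\[
\chi=\chi_0+\sum_{u\in U}\chi_{n_u}c_u,\qquad \psi_0=(\pi,\chi_0),
\]
where $\chi_{n_u}:\Gamma_\Q\to\F_2$ corresponds to the Jacobi symbol $(\frac{\cdot}{n_u})$. Then $\psi_0$ is unramified at the free primes.

The \emph{frame} of the term consists of $\psi_0$, the nontrivial labels at the primes that are not free, and the numbers $h_v$. Its height is the height of the term divided by $\prod n_u$. A \emph{block} is the set of terms with a given frame and a given $U$. Since $\pi$ is surjective, $\psi$ is surjective exactly when its inertia groups generate $\Gb^{\rm ab}$. This depends only on the block.

Let $r$ be the product of the exceptional primes. Let $e$ be the product of the primes outside $S$ that have a nontrivial label, are not free, and do not divide $D$. By (H2), the frame has height $\gg|D|e$. There are $O(A^{\omega(De)})$ frames with given $(\pi,e)$. By Cauchy--Schwarz and \eqref{eq:moment}, the terms with $(\pi,e)$ in a set $\mathcal E$ have total absolute value
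\begin{equation}\label{eq:mass}
\ll X(\log X)^{O(1)}\sum_{\mathcal E}\frac{A^{\omega(De)}}{|D|e}\ll X(\log X)^{O(1)}\Big(\sum_{\mathcal E}\frac1{|D|e}\Big)^{1/2},
\end{equation}
where the sums are restricted to $|D|e\ll X$.

\subsection{Good frames}
Let $B$ be a large constant and put $T=(\log X)^B$. Call a primitive real character \emph{bad} if its conductor exceeds $T$ and its $L$-function has a zero with real part above $1-\eta/20$ and imaginary part in $[-T,T]$. By the zero density estimate \cite[Thm.~12.2]{Mon}, there are $O(Z^{\eta/2})$ bad characters of conductor at most $Z$. Every other nonprincipal primitive real character $\xi$ of conductor at most $X^2$ satisfies
\begin{equation}\label{eq:primes}
\sum_{p\le z}\xi(p)\ll z(\log X)^{2-B}\qquad(y\le z\le X^2).
\end{equation}
This follows from the Siegel--Walfisz theorem for conductors up to $T$, and from the explicit formula for larger ones.

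A frame is \emph{good} if $r\le y$, $e\le y_1$, and no bad conductor divides $8De\prod_{p\in S}p$.

\begin{lemma}\label{lem:good}
If $B$ is large enough, the terms whose frame is not good have total absolute value $O(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tails}, a bad conductor $q$ contributes $O(2^{\omega(q)}q^{-\eta}(\log X)^2)$ to the last sum in \eqref{eq:mass}. The total over bad conductors is $O(T^{-\eta/4}(\log X)^2)$, which is small enough.

If $r>y$, then $D^\flat>\sqrt y$ or $r/D^\flat>\sqrt y$. Lemma~\ref{lem:tails} and \eqref{eq:mass} handle the first case. In the second, the frame has height $\gg|D|e\,y^{\gamma/2}$, so \eqref{eq:mass} holds with $Xy^{-\gamma/2}$ in place of $X$.

If $r\le y$, then all prime factors of $e$ are at most $y$. By Rankin's trick, the sum of $1/e$ over such $e>y_1$ is $\ll\exp(-(\log X)^\varepsilon)\log X$.
\end{proof}

\subsection{Oscillating blocks}

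\begin{proposition}\label{prop:cancel}
Up to an error $O(X)$, only the blocks with a good frame and the following properties contribute to $N'(X)$.
\begin{enumerate}
\item[(a)] No two elements of $U$ are linked.
\item[(b)] No index in the frame is linked to an element of $U$.
\item[(c)] The set $U$ contains at most one index from each class.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a block with $\psi$ surjective and with a good frame, of height $X/Z$. At a special place $v$, the homomorphism $\psi_v$ is determined by the frame and by the sum of those $c_u$ for which $(\frac v{n_u})=-1$. Here we read $v=-1$ at infinity. Expand $\mu_v$, as a function of this element of $V$, in characters $\lambda_v$ of $V$. The block becomes a linear combination, with coefficients of total size $O(A^{\omega(De)})$, of sums
\begin{equation}\label{eq:block}
\sum_{\prod n_u\le Z}\ \prod_{u\in U}\xi_u(n_u)\prod_{u\ne u'}\Big(\frac{n_u}{n_{u'}}\Big)^{\rho_u(c_{u'})}.
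\end{equation}
The $n_u>1$ are squarefree, have no prime factor up to $y$, and are coprime to each other and to $De$. The real Dirichlet character $\xi_u$ is
\[
\xi_u=(-1)^{\rho_u\circ\psi_0}\prod_{q}\Big(\frac q\cdot\Big)^{\rho_q(c_u)}\prod_{v\text{ special}}\Big(\frac v\cdot\Big)^{\lambda_v(c_u)},
\]
where $q$ runs over the indexed primes of the frame. We claim that \eqref{eq:block} is $\ll Z(\log X)^{O(1)-B}$ if one of (a)--(c) fails. Summing over frames as in \eqref{eq:mass} and taking $B$ large then proves the proposition.

Suppose that $u,u'\in U$ are linked, and fix the other variables. We are left with a sum of $\alpha_m\alpha'_n(\frac mn)$ over odd squarefree $m,n>y$ with $mn\le Z'$, where the coefficients are bounded by $1$. On a rectangle $m\le M$, $n\le N$, such a sum is $\ll MN(M^{-1/4}+N^{-1/4})$ by \cite[Lem.~15]{FK}. Cutting the range of $m$ into intervals with ratio $1+y^{-1/8}$ gives the bound $Z'y^{-1/8}\log X$. This proves the claim when (a) fails.

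Assume (a). Then $\rho_u(c_{u'})$ is symmetric, depends only on the classes of $u$ and $u'$, and vanishes if the classes agree. By quadratic reciprocity, the last product in \eqref{eq:block} depends only on the residues modulo $4$ of the products of the $n_u$ in each class. Expanding it in characters replaces $\xi_u$ by $\xi_u\chi_4^{j_\kappa}$, where $j_\kappa$ depends only on the class $\kappa$ of $u$.

If one of these characters is nonprincipal, we sum over the largest prime factor of its variable, keeping everything else fixed. The claim then follows from \eqref{eq:primes}, since the coprimality conditions remove only $O(\log X)$ primes. So it remains to find a nonprincipal character.

If the index of a prime $q$ in the frame is linked to $u$, then $\xi_u$ is ramified at $q$. This deals with (b). Finally, let $u\ne u'$ in $U$ have the same class. The quotient of their characters corresponds to $(\rho_u-\rho_{u'})\circ\psi_0$. By (a), $\rho_u-\rho_{u'}$ vanishes on $c_{u''}$ for every $u''\in U$, so this equals $(\rho_u-\rho_{u'})\circ\psi$. It is nonzero because $\psi$ is surjective. Hence one of the two characters is nonprincipal.
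\end{proof}

\subsection{Degenerate blocks}

\begin{proposition}\label{prop:degenerate}
Among the blocks retained in Proposition~\ref{prop:cancel}, those with $|U|\le b-2$ have negligible sum. So do those with $|U|=b-1$ and $|D|\le y_2$.
\end{proposition}

\begin{proof}
There are $\ll Z(\log X)^{b-2}$ tuples of $b-1$ positive integers with product at most $Z$. By \eqref{eq:moment}, the sum of $A^{\omega(De)}/(|D|e)$ over $|D|\le y_2$ and $y$-smooth $e$ is $\ll(\log X)^{O(\varepsilon)}$. This proves the second statement, even with absolute values.

Now fix $U$ with $|U|\le b-2$, and put
\[
R'=\{\rho\in R_{\kappa_0}:\rho(c_u)=0\text{ for all }u\in U\}.
\]
The indices that (b) allows at a $t$-prime $p$ form a coset of $R'$ or the empty set. We sum over them before taking absolute values. This leaves at most
\[
f_p=\sum_{\rho\in R'}(-1)^{\rho(\Fr_p)}\ge0,
\]
which depends only on $\psi_0$.

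Write a nonzero $\rho\in R'$ as $as'+\rho|_V$. By Lemma~\ref{lem:inject}, $\rho|_V\ne0$. As $\psi$ is surjective, $\rho|_V\circ\chi_0=\rho|_V\circ\chi$ defines a nonprincipal character $\xi_\rho$. It satisfies \eqref{eq:primes}, because the frame is good.

Fix $e$, the product $r_0\le y$ of the exceptional primes dividing $D$, and one of the $O(A^{\omega(er_0)})$ possible $\chi_0$. For $p>y$, use the function $f_p$ above when inertia is generated by a transposition, and put $f_p=0$ on the other ramified types. For $p\le y$, put $f_p=A$ on all ramified types. For $p>y$, the mean of $f_p-1$ is
\[
a_p=\frac1p\sum_{0\ne\rho\in R',\ a=0}\xi_\rho(p)+O(p^{-2}),
\]
since the two values of $s'(\Fr_p)$ have equal mass. Hence Lemma~\ref{lem:sieve} applies.

We use it to bound the total weight of the frames of height at most $Z$. These have $|D|\le AZ/e$. If $AZ/e<y_1$ we use \eqref{eq:moment} instead, absorbing the choices of $r_0$ and $\chi_0$ into $A^{\omega(De)}$. In either case, the total weight is
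\[
\ll Z(\log X)^{O(\varepsilon)}\sum_{e,r_0}\frac{A^{\omega(er_0)}}{er_0}\ll Z(\log X)^{O(\varepsilon)},
\]
as $e$ and $r_0$ are $y$-smooth. Taking $Z=X/\prod n_u$ and summing over the $n_u$ gives $X(\log X)^{|U|+O(\varepsilon)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Reduction to systems}
For a system $\boldsymbol\rho$, let $M(\boldsymbol\rho)$ be the sum of the values of the terms with $r\le y$ and $e\le y_1$ in which:
\begin{itemize}
\item each $t$-prime or free prime of class $\kappa$ has index $(\kappa,\rho_\kappa)$;
\item each other abelian prime of class $\kappa$ has index $(\kappa,\rho_\kappa)$ or, if $s\in R_\kappa$, index $(\kappa,\rho_\kappa+s)$.
\end{itemize}
We do not require $\psi$ to be surjective here.

\begin{lemma}\label{lem:reduce}
The difference $N'(X)-\sum_{\boldsymbol\rho}M(\boldsymbol\rho)$ is negligible.
\end{lemma}

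\begin{proof}
By Propositions~\ref{prop:cancel} and~\ref{prop:degenerate}, we may restrict $N'(X)$ to blocks with a good frame, with (a)--(c), with $|U|=b-1$ and with $|D|>y_2$. Then $U$ supplies one $\rho_\kappa$ for each abelian class. There is at least one $t$-prime, since otherwise $|D|\ll y^4$.

The $c_u$ span $V$, so (b) determines the restriction to $V$ of each index in the frame. By Lemma~\ref{lem:inject}, all $t$-primes therefore carry the same index, and it completes $U$ to a system. An abelian index in the frame agrees with $\rho_\kappa$ on $V$, so it is $\rho_\kappa$ or $\rho_\kappa+s$. Thus each remaining term occurs in exactly one $M(\boldsymbol\rho)$.

Conversely, a term of $M(\boldsymbol\rho)$ with a good frame, $|U|=b-1$ and $|D|>y_2$ has $\psi$ surjective and satisfies (a)--(c). The other terms of $M(\boldsymbol\rho)$ have negligible total absolute value. This follows from Lemma~\ref{lem:good} and the proof of Proposition~\ref{prop:degenerate}, with $R'$ replaced by $\{0\}$.
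\end{proof}

\subsection{Summing over the quintic field}
Fix a system, and choose $\beta$ as in Lemma~\ref{lem:systems} with $Q_\beta(t)=0$. Choose $\beta\in\mathcal B$ if this is possible. Put $Q_\kappa=Q_\beta(c_\kappa)$. For a term of $M(\boldsymbol\rho)$, let $m$ be the product of the primes with an index $(\kappa,\rho_\kappa+s)$, and let $n$ be the product of the other abelian primes. Since $\sum_v\inv_v\beta(\psi)=0$, formula \eqref{eq:inv} turns the value of the term into
\begin{equation}\label{eq:value}
\Big(\frac Dm\Big)\prod_{v\text{ special}}\mu_v\,(-1)^{\inv_v\beta(\psi)}\prod_{p\mid mn}\chi_4(p)^{Q_{\kappa(p)}},
\end{equation}
where $\kappa(p)$ is the class of $p$. The signs at the $t$-primes have disappeared.

A \emph{profile} consists of $\chi$, the abelian primes with their indices, the exceptional primes, and, at each special place, the number $h_v$ and the conjugacy class of $\pi_v$. A term with a given profile has height $|D|h$, where
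\[
h=mn\prod_{v\text{ special}}h_v/D_v\gg mn .
\]
The terms with this profile correspond to the $\pi$ that have the prescribed special components, are unramified at $mn$, and have $D$ squarefree away from the special primes.

Profiles with $h>X/y_2$ force $|D|<y_2$, and we have seen that such terms are negligible. For the others we apply Proposition~\ref{prop:squarefree} with $Z=X/h$ and $q=mr\prod_{p\in S}p\ll yy_1$, prescribing the Frobenius classes at $p\mid m$. The error terms add up to
\[
\ll X(yy_1\log X)^{O(1)}y_2^{-\eta_1}\ll X.
\]
If $m>1$, the main terms cancel, because half of the elements of $S_5$ are odd. Hence, up to a negligible error,
\begin{equation}\label{eq:harmonic}
M(\boldsymbol\rho)=60X\sum_{m=1,\ r\le y,\ e\le y_1,\ h\le X/y_2}\frac{\alpha}{h}.
\end{equation}
The sum is over profiles, and $\alpha$ is \eqref{eq:value} multiplied by $m_\infty\prod_p(1-1/p)m_p$, the product of the masses of the conditions on $\pi$.

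Summing over all profiles with $m=1$, we have for $\sigma>1$
\begin{equation}\label{eq:series}
\sum\alpha h^{-\sigma}=\sum_{\chi:\Gamma_\Q\to V}F_\infty(\chi_\infty)\prod_p\Big(1-\frac1p\Big)F_p(\chi_p).
\end{equation}
For $v\in S$ the local factor is
\begin{equation}\label{eq:local}
F_v(\chi_v)=\frac1{120|W|}\sum_{\varphi}\frac{(-1)^{\inv_v\beta(\varphi)}}{D_v}\Big(\frac{H_v(\varphi)}{D_v}\Big)^{-\sigma},
\end{equation}
summed over $\varphi:\Gamma_{\Q_v}\to G$ with $V$-component $\chi_v$. For $p\notin S$, let $c\in V$ generate the inertia group of $\chi_p$. Then
\[
F_p(\chi_p)=\Big(1+\frac1p\Big)\mathbf 1_{c=0}+\sum_{\kappa\text{ abelian},\ c_\kappa=c}\frac{\chi_4(p)^{Q_\kappa}}{p^\sigma}+E_p(\chi_p).
\]
Here $E_p$ is the sum \eqref{eq:local} restricted to inertia generators outside $C\cup\{1\}$. By (H2), $E_p\ll p^{-1-\gamma}$, even with absolute values inside the sum.

In particular, Rankin's trick shows that the conditions $r\le y$ and $e\le y_1$ can be dropped from \eqref{eq:harmonic} at a cost of $O(X)$. For the first we insert the factor $(r/y)^{\gamma/2}$, and for the second $(e/y_1)^{1/\log y}$.

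\subsection{The Euler products}
We apply Poisson summation for abelian extensions, as in \cite[\S3]{FLN}. For $\lambda\in\Hom(V,\Q^\times/\Q^{\times2})$, put
\[
\widehat F_v(\lambda)=\frac1{|V|}\sum_{\chi_v}F_v(\chi_v)\langle\chi_v,\lambda\rangle_v,
\]
where the pairing is given by the Hilbert symbol. Then \eqref{eq:series} equals
\begin{equation}\label{eq:poisson}
\sum_\lambda\widehat F_\infty(\lambda)\prod_p\Big(1-\frac1p\Big)\widehat F_p(\lambda).
\end{equation}
Let $p\notin S$. If some value of $\lambda$ has odd valuation at $p$, then $\widehat F_p(\lambda)\ll p^{-1-\gamma}$, because $F_p-E_p$ is invariant under unramified twists. Otherwise
\[
\widehat F_p(\lambda)=1+\frac1p+\frac1{p^\sigma}\sum_{\kappa\text{ abelian}}\Big(\frac{(-1)^{Q_\kappa}\lambda(c_\kappa)}p\Big)+O(p^{-1-\gamma}).
\]
So after multiplication by $(\sigma-1)^{b-1}$, the sum \eqref{eq:poisson} has a convergent majorant independent of $\sigma\in(1,2]$. These bounds also justify the Poisson formula: replace the factors at all large primes by the indicator function of the unramified characters, and pass to the limit.

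As $\sigma\to1^+$, the summand at $\lambda$ is $o((\sigma-1)^{1-b})$ unless $(-1)^{Q_\kappa}\lambda(c_\kappa)$ is a square for every abelian $\kappa$. In that case the sign of $\lambda$ is a linear form on $V$ taking the value $Q_\kappa$ at $c_\kappa$. Adding its square to $\beta$ gives an element of $\mathcal B$. By our choice of $\beta$, this means that $\beta\in\mathcal B$ and $\lambda$ is trivial.

For $\beta\in\mathcal B$ and trivial $\lambda$, the value of $\widehat F_v$ at $\sigma=1$ is $\wtau_v(\beta)$. This is clear for $v\in S$. For $p\notin S$ it follows from \eqref{eq:inv}, which shows that each class in $C$ contributes $1/p$ to $\wtau_p(\beta)$. We conclude that
\[
\lim_{\sigma\to1^+}(\sigma-1)^{b-1}\sum\alpha h^{-\sigma}=
\begin{cases}\wtau(\beta)&\beta\in\mathcal B,\\0&\text{otherwise.}\end{cases}
\]

The same computation with all signs removed shows that the corresponding limit for $|\alpha|$ exists. We may therefore apply Karamata's Tauberian theorem to the nonnegative coefficients $|\alpha|/h$ and $(|\alpha|+\alpha)/h$, and subtract. Thus the sum in \eqref{eq:harmonic}, divided by $(\log X)^{b-1}/(b-1)!$, tends to the limit above. With $\varepsilon$ small, Lemma~\ref{lem:reduce} gives
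\begin{equation}\label{eq:final}
N'(X)=\Bigg(\frac{60}{(b-1)!}\sum_{\beta\in\mathcal B}\wtau(\beta)+o(1)\Bigg)X(\log X)^{b-1}.
\end{equation}

\subsection{Finishing the proof}
By Lemma~\ref{lem:constant}, the constant in \eqref{eq:final} is the one in Theorem~\ref{thm:main}. It remains to remove the homomorphisms that surject onto $\Gb$ but not onto $G$.

The image of such a homomorphism is normal, since $W$ is central. By (H1) it is disjoint from some class $\kappa\subseteq C$. Fix $Y$. At each prime $p\le Y$ outside $S$, change $H_p$ to $\infty$ on the homomorphisms with inertia generator in $\kappa$. The new height is admissible, and its transforms satisfy $|\wtau(\beta)|\le\wtau(0)\ll1/\log Y$. By \eqref{eq:final} for this height, the homomorphisms in question number at most
\[
\big(O(1/\log Y)+o(1)\big)X(\log X)^{b-1}.
\]
Letting $Y\to\infty$ completes the proof of Theorem~\ref{thm:main}. \qed

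\end{document}
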